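# Optimal rates in the subgeometric Harris theorem, in total variation and Wasserstein distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of convergence implied by a concave drift condition $PV\le V-\varphi(V)+K$ and a local coupling condition. Known rates are expressed through the solution $H^{-1}$ of $v'=\varphi(v)$. In total variation we show that the exact rate is $1/R_n$, where $R_{n+1}-\varphi(R_{n+1})=R_n$. We obtain the optimal weighted norms, explicit constants and the optimal leading constant. In Wasserstein distance we prove upper and lower bounds of the form $\log R_n/R_{n-c\log R_n}$. A threshold appears at $\varphi(v)=O(v/\log v)$: beyond it the classical rate can be beaten in total variation, and it is false in Wasserstein distance. We also give the constructive deterministic proof of the continuous-time rate left open by Cañizo and Mischler.

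## 1. Introduction

### 1.1 Setting

Throughout, $\varphi:[1,\infty)\to(0,\infty)$ is continuous and concave, with $\varphi(v)\to\infty$ and $\varphi(v)/v\to0$. Derivatives are right derivatives. We put
$$H(v)=\int_1^v\frac{ds}{\varphi(s)}.$$

Let $\Omega$ be a measurable space and $V:\Omega\to[1,\infty)$ a measurable function. For a finite signed measure $\mu$, write $\|\mu\|_f=\int f\,d|\mu|$ and $\|\mu\|=\|\mu\|_1$. The letter $\nu$ always denotes a measure of total mass zero.

A *stochastic operator* $S$ is a linear map on finite signed measures that preserves positivity and mass. It need not come from a kernel. It satisfies $|S\mu|\le S|\mu|$, hence $\|S\mu\|\le\|\mu\|$. We use two hypotheses, with constants $A>K>0$, $\gamma\in(0,1)$ and an integer $N\ge1$.

- **(D)** $\|S\mu\|_V\le\int(V-\varphi(V)+K)\,d\mu$ for all $\mu\ge0$.
- **(C)** If $\|\nu\|_{\varphi(V)}\le A\|\nu\|$, then $\|S^N\nu\|\le\gamma\|\nu\|$.

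These are the weak Lyapunov and local coupling conditions of Cañizo and Mischler [CM], with their constant $\varsigma$ absorbed into $\varphi$.

### 1.2 Best previous results

**Total variation.** Douc, Fort, Moulines and Soulier [DFMS] proved that $\varphi(H^{-1}(n))\|P^n(x,\cdot)-\pi\|\to0$ for irreducible aperiodic chains with drift towards a petite set. In continuous time, the work of Douc, Fort and Guillin [DFG] and Hairer [H] gives the two-point bound $C(V(x)+V(y))/H^{-1}(t)$ by probabilistic arguments.

Douc, Moulines and Soulier [DMS] and Andrieu, Fort and Vihola [AFV] obtained computable constants under one-step minorisation. Their two-point rate is $1/H^{-1}(\theta n)$ with $\theta<1$, or with $\theta=1$ if the drift is assumed for a coupled pair.

The main theorem of [CM], Theorem 4.8, treats general stochastic operators. It assumes (D) and (C) for two weights related by an interpolation inequality. Its rate is $\Theta(rn)/n$, with $\Theta$ as in Proposition 3.4 below. The constant $r$ given by the proof tends to $0$ as $\gamma\to1$ or $N\to\infty$. At the end of their Section 5, the authors state that they could not give a constructive deterministic proof of the rate $1/H^{-1}(t)$.

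**Wasserstein distance.** Butkovsky [B] obtained the rate $\varphi(H^{-1}(cn))^{-(1-\varepsilon)}$ for convergence to equilibrium. Durmus, Fort and Moulines [DFM] improved this to $1/\varphi(H^{-1}(n)^\theta)$ for every $\theta<1$. They reached the total variation rate for logarithmic and polynomial $\varphi$, but not in the stretched-exponential case.

### 1.3 New results

For $v\ge1$, let $G(v)$ be the unique solution $w\ge 1$ of $w-\varphi(w)=v$. Let $G^n$ be the $n$-th iterate of $G$, and put $R_n=G^n(1)$. Thus
$$R_0=1,\qquad R_{n+1}-\varphi(R_{n+1})=R_n .$$
We always have $R_n\ge H^{-1}(n)$, and the ratio can grow faster than any power of $n$.

Set $\delta=A-K$ and $B=A/(1-\gamma)$. Fix $v_*\ge1$ with $\varphi(v_*)\ge2A$.

**Theorem 1 (total variation).** *Assume (D) and (C). Choose $L\ge\max(v_*,R_1)$ with $\varphi'(L)\max(v_*,BN)\le\delta/4$, and put*
$$C_0=L+\frac{2\varphi(G(L))(1+BN)}{\delta}.$$

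*(a) For every concave nondecreasing $\psi:[0,\infty)\to[0,\infty)$ and every $n\ge0$,*
$$\|S^n\nu\|_{\psi(G^n(V))}\le C_0\|\nu\|_{\psi(V)}.\tag{1}$$
*In particular $\|S^n\nu\|\le C_0\|\nu\|_{1\wedge (V/R_n)}$. Moreover $\sum_{k\ge0}\varphi(R_{k+1})\|S^k\nu\|\le C_0\|\nu\|_V$.*

*(b) There is a sequence $\varepsilon_n\to0$, depending only on $\varphi,K,A,\gamma,N$, such that*
$$\|S^n\nu\|\le\frac{2+\varepsilon_n}{R_n}\big(\|\nu\|_V+BN\|\nu\|\big).$$

*(c) $S$ has exactly one invariant probability measure $\pi$. For every probability measure $\mu$,*
$$\|S^n\mu-\pi\|\le C_0\Big(2\|\mu\|_{1\wedge(V/R_n)}+\frac K{\varphi(R_n)}\Big).$$

Only one Lyapunov function is used, and no Feller property is needed. Proposition 3.4 also improves the two-weight theorem of [CM] in its original form: $r$ can be any number less than $1$.

**Theorem 2 (continuous time).** *Let $(S_t)_{t\ge0}$ be a semigroup of stochastic operators with*
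$$\|S_h\mu\|_{V+h\varphi(V)}\le\|\mu\|_V+hK_h\|\mu\|\qquad(\mu\ge0,\ h>0),\tag{2}$$
*where $K_h\to K$ as $h\to0$. Suppose that for some $\tau>0$ the operator $S_\tau$ satisfies (C) with $N=1$. Choose $L>v_*$ with $\varphi'(L)\max(v_*,B\tau)<\delta/4$. Then, with $\Phi_t(v)=H^{-1}(H(v)+t)$,*
$$H^{-1}(t)\,\|S_t\nu\|\le\|S_t\nu\|_{\Phi_t(V)}\le\Big(L+\frac{2\varphi(L)(1+B\tau)}\delta\Big)\|\nu\|_V .$$

Condition (2) follows from either form of the weak Lyapunov condition in [CM, Section 5.2]; see Section 4. The rate here is the known one. The explicit constant and the deterministic proof answer the question in [CM].

For the Wasserstein result, let $(\Omega,d)$ be a complete separable metric space with $d\le1$, and let $\mathcal W$ be the associated Wasserstein distance. Let $P$ be a Markov kernel. Let $Q$ be a kernel on $\Omega^2$ such that $Q((x,y),\cdot)$ couples $P(x,\cdot)$ and $P(y,\cdot)$.

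**(W)** We have $PV\le V-\varphi(V)+K$ and $Qd\le d$. There are a measurable set $\Delta\subset\Omega^2$ and constants $M_0,\delta_0>0$ such that

- on $\Delta$: $\;Q^Nd\le\gamma d$ and $V(x)+V(y)\le M_0$;
- off $\Delta$: $\;PV(x)+PV(y)\le V(x)+V(y)-\delta_0$.

Hypotheses H1–H2 of [DFM] imply (W). The set $\Delta_A=\{\varphi(V(x))+\varphi(V(y))\le2A\}$ automatically meets the two requirements on $\Delta$ that involve $V$.

Let $(Z_k)$ be the $Q$-chain, and let $m$ be a number with
$$\mathbb E_z\big[\inf\{k\ge N:Z_k\in\Delta\}\big]\le m\qquad(z\in\Delta).$$
The standard drift bound on hitting times shows that $m=N+(M_0+2KN)/\delta_0$ always works. Define the delayed sequence
$$R_n^{(c)}=R_{(n-\lceil c\log R_n\rceil)_+}.$$

**Theorem 3 (Wasserstein distance).** *Assume (W), and let $c>m/\log(1/\gamma)$. Then $P$ has a unique invariant probability measure $\pi$, and*
$$\mathcal W(P^n(x,\cdot),P^n(y,\cdot))\le C\,\frac{V(x)+V(y)+\log R_n}{R_n^{(c)}},$$
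$$\mathcal W(P^n(x,\cdot),\pi)\le C\,\frac{V(x)+\log R_n}{R^{(c)}_n}+\frac C{\varphi(R_n^{(c)})}.$$
*The constant $C$ depends only on $\varphi,K,\gamma,N,M_0,\delta_0,m,c$.*

**Theorem 4 (optimality).** *Fix $\varphi$, $A>K>\varphi(1)$, $\gamma$ and $N$. Below, $\varepsilon>0$ does not depend on $n$.*

*(a) The constant $2$ in Theorem 1(b) cannot be lowered, even if $BN$ is replaced by a larger constant. The weight in (1) is also optimal: there is $v_0$, independent of $n$ and $\psi$, such that if $g\ge0$ and $\|S^n\nu\|_{g(V)}\le\|\nu\|_{\psi(V)}$ always holds under (D) and (C), then $g(v)\le2\psi(G^n(v))$ for all $v\ge v_0$.*

*(b) For each large $n$, some chain satisfying (D) and (C) has a state $o$ with $V(o)=1$ and $\|S^n\delta_o-\pi\|\ge\varepsilon/\varphi(R_n)$.*

*(c) Let $N=1$, $m>1$ and $0<c<1/\log(1/\gamma)$. For each large $n$, some chain satisfies (W) with $\Delta=\Delta_A$ and this $m$, has $\pi=\delta_o$, and has a state $x_0$ with $V(x_0)=V(o)=1$ and*
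$$\mathcal W(P^n(x_0,\cdot),\pi)\ge\varepsilon\,\frac{\log R_n}{R_n^{(c)}}.$$
*Given any infinite set of positive integers, a single chain does this for infinitely many $n$ in that set.*

So the logarithm and the delay in Theorem 3 are both necessary. Optimality is meant in the worst case over the hypotheses. The critical value $m/\log(1/\gamma)$ is shown to be sharp for $N=1$ in the limit $m\downarrow1$; we do not claim this for every $m$.

**Corollary 5 (the threshold).**

*(i) Suppose $\varphi(v)=O(v/\log v)$. Then $R_n\asymp R_n^{(c)}\asymp H^{-1}(n)$, and (W) implies*
$$\mathcal W(P^n(x,\cdot),\pi)\le \frac{CV(x)}{H^{-1}(n)}+\frac C{\varphi(H^{-1}(n))}.$$
*The optimal two-point rate is $1/H^{-1}(n)$ in total variation and $\log H^{-1}(n)/H^{-1}(n)$ in Wasserstein distance.*

*(ii) For every other $\varphi$, we have $\limsup R_n/H^{-1}(n)=\infty$, and some chain satisfying (W) has*
$$\limsup_n\ \varphi(H^{-1}(n))\,\mathcal W(P^n(x_0,\cdot),\pi)=\infty .$$

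**Example.** Let $\varphi(v)=v/(\log v)^\kappa$ for large $v$, and put $\ell=((1+\kappa)n)^{1/(1+\kappa)}$. For $\kappa\ge1$, Corollary 5(i) removes the loss in [DFM] entirely. For $0<\kappa<1$, Lemma 2.1(iv) gives the following lower bounds on $-\log(\text{distance to equilibrium})$.

| | Previously | Here |
|---|---|---|
| Total variation | $\ell-O(\log n)$ | $\ell+(\tfrac12+o(1))\,\ell^{1-\kappa}$ |
| Wasserstein | $(1-o(1))\,\ell$ | $\ell+\big(\tfrac12-\tfrac m{\log(1/\gamma)}+o(1)\big)\ell^{1-\kappa}$ |

**Sources of the methods.** The weights $G^k(V)$ are a discrete counterpart of the functions $H^{-1}(H(V)+k)$ of [DFMS]. Adding a multiple of the total variation norm to a weighted norm comes from [HM] and [CM]. The new step in Section 3 is the shifted inequality (6), which loses nothing in the time scale. Section 5 uses the reduction to return times of [DFM] and the truncation method of Fuk and Nagaev [FN].

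## 2. The sequence $R_n$

Put $T(v)=v-\varphi(v)$ and $\lambda(v)=\varphi(v)/v$. Note that $\varphi$ is increasing and $\varphi'(v)\downarrow0$.

**Lemma 2.1.**

*(i) $G$ is well defined, increasing and concave, and $G'(v)=1/(1-\varphi'(G(v)))$.*

*(ii) $\varphi(v)-v\varphi'(v)\to\infty$. In particular $\lambda$ is eventually decreasing.*

*(iii) $R_n\ge n\varphi(1)$, $R_n/n\to\infty$ and $R_{n+1}/R_n\to1$. The sequence $\log R_n$ is eventually concave, and $G^n(v)\sim R_n$ for each fixed $v$.*

*(iv) $H(R_n)\ge n$, and $H(R_n)=n+(\frac12+o(1))\log\varphi(R_n)$.*

*(v) $1\wedge(v/R)\le1/R+\varphi(v)/\varphi(R)$ for all $v,R\ge1$.*

*Proof.* (i) The function $T$ is convex, $T(1)<1$ and $T\to\infty$. So $T$ is an increasing convex bijection from the half-line $\{T\ge1\}$ onto $[1,\infty)$, and $G$ is its inverse.

(ii) For every fixed $w$, concavity gives $\varphi(v)-v\varphi'(v)\ge\varphi(w)-w\varphi'(v)$. The right side tends to $\varphi(w)$, which is arbitrarily large.

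(iii) Use $R_{n+1}-R_n=\varphi(R_{n+1})$ and $R_n/R_{n+1}=1-\lambda(R_{n+1})$. If $v\le R_k$, then $R_n\le G^n(v)\le R_{n+k}$.

(iv) With $p=\varphi(R_{k+1})$,
$$H(R_{k+1})-H(R_k)=\int_0^1\frac{p\,dt}{\varphi(R_{k+1}-tp)}\ge1 .$$
For $k\ge1$ let $\alpha_k=\varphi'(R_k)\in(0,1)$. By concavity,
$$1-\alpha_kt\le\varphi(R_{k+1}-tp)/p\le1-\alpha_{k+1}t\qquad(0\le t\le1).$$
Hence both $2(H(R_{k+1})-H(R_k)-1)$ and $\log(\varphi(R_{k+1})/\varphi(R_k))$ lie in $[\alpha_{k+1},\alpha_k/(1-\alpha_k)]$. Since $\alpha_k\to0$ and $\varphi(R_n)\to\infty$, their partial sums diverge and are asymptotically equivalent.

(v) This is clear for $v\ge R$. For $v<R$, concavity and positivity give $\varphi(v)\ge\varphi(R)(v-1)/R$. ∎

## 3. Total variation

### 3.1 Three lemmas

**Lemma 3.1 (Jensen's inequality).** *Let $g:\Omega\to[1,\infty)$ be measurable, with $\|S\mu\|_V\le\|\mu\|_g$ for all $\mu\ge0$. Let $w:[1,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing. Then $\|S\mu\|_{w(V)}\le\|\mu\|_{w(g)}$ for all signed $\mu$.*

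*Proof.* Since $|S\mu|\le S|\mu|$, we may take $\mu\ge0$. Fix $\eta>0$, and let $\mu_i$ be the restriction of $\mu$ to $\{1+i\eta\le g<1+(i+1)\eta\}$. If $\mu_i\ne0$, Jensen's inequality for the probability measure $S\mu_i/\|\mu_i\|$ gives
$$\|S\mu_i\|_{w(V)}\le w(1+(i+1)\eta)\,\|\mu_i\|\le\|\mu_i\|_{w(g)}+(w(1+\eta)-w(1))\|\mu_i\| .$$
We have $S\mu=\sum_iS\mu_i$ in total variation. Sum over $i$ and let $\eta\to0$. ∎

Under (D) the lemma applies with $g=T(V)+K$. Indeed, testing (D) on Dirac masses shows that $g\ge1$.

It follows that under (D) every invariant probability measure $\pi$ satisfies
$$\|\pi\|_{\varphi(V)}\le K.\tag{3}$$
To see this, take $w(v)=v\wedge t$, which gives $\int(V\wedge t-g\wedge t)\,d\pi\le0$. The integrand is at least $-K$ and tends to $\varphi(V)-K$ as $t\to\infty$. Now apply Fatou's lemma.

**Lemma 3.2 (splitting).** *Let $F\subset\Omega$ be measurable. Every $\nu$ can be written as $\nu'+\nu''$, where both terms have mass zero, $\nu'$ is carried by $F$, $|\nu'|+|\nu''|=|\nu|$, and $\|\nu''\|\le2|\nu|(F^c)$.*

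*Proof.* Let $p=\min(\nu_+(F),\nu_-(F))$. Scale the restrictions of $\nu_+$ and $\nu_-$ to $F$ down to mass $p$, and let $\nu'$ be their difference. Then $\|\nu''\|=\|\nu\|-2p=2\max(\nu_+(F^c),\nu_-(F^c))$. ∎

**Lemma 3.3.** *Under (C), every $\nu$ satisfies*
$$A\|\nu\|\le\|\nu\|_{\varphi(V)\wedge2A}+B\big(\|\nu\|-\|S^N\nu\|\big).\tag{4}$$

*Proof.* Split $\nu$ with $F=\{\varphi(V)\le2A\}$. Whether or not $\nu'$ satisfies the premise of (C), we have
$$A\|\nu'\|\le\|\nu'\|_{\varphi(V)}+B(\|\nu'\|-\|S^N\nu'\|).$$
Since $\|S^N\nu\|\le\|S^N\nu'\|+\|\nu''\|$, the last bracket is at most $\|\nu\|-\|S^N\nu\|$. Now add $A\|\nu''\|\le2A|\nu|(F^c)$. ∎

### 3.2 Proof of Theorem 1

**Step 1: the weights.** Define
$$w_k(v)=G^k(v+L)-G^k(L),\qquad s_k=(G^k)'(L),\qquad\chi(v)=\varphi(v)+\varphi(L)-\varphi(v+L).$$
Each $w_k$ is nonnegative, increasing and concave, and $w_0(v)=v$. We have $s_0=1$ and $s_k=(1-\varphi'(G^{k+1}(L)))s_{k+1}$. Therefore
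$$0\le s_{k+1}-s_k\le\varphi'(L)s_{k+1}.$$

By concavity $\chi$ is nondecreasing. For $v\le v_*$ we have $\chi(v)\ge\varphi(v)-v\varphi'(L)\ge\varphi(v)-\delta/4$. So $\chi\ge(\varphi\wedge2A)-\delta/4$ everywhere. Considering the cases $\chi\le 2A$ and $\chi>2A$ separately, we get
$$\chi\ge(\varphi\wedge2A)-\delta/4+(\chi-2A)_+.\tag{5}$$

We claim that whenever $v\ge1$ and $T(v)+K\ge1$,
$$w_{k+1}(T(v)+K)\le w_k(v)+s_{k+1}(K-\chi(v)).\tag{6}$$
Put $\zeta=\varphi(v+L)-\varphi(v)+K\ge0$. Then
$$T(v)+K+L=T(v+L)+\zeta,\qquad T(L)+\zeta=L+K-\chi(v).$$
Since $L\ge R_1$, we have $T(v+L)\ge T(L)\ge1$. The function $G^{k+1}$ is concave, so its increments decrease and it lies below its tangent at $L$. Also $G^{k+1}\circ T=G^k$ on $[R_1,\infty)$. Hence
$$\begin{aligned}G^{k+1}(T(v+L)+\zeta)-G^k(v+L)&\le G^{k+1}(T(L)+\zeta)-G^k(L)\\&\le G^{k+1}(L)+s_{k+1}(K-\chi(v))-G^k(L).\end{aligned}$$
This is (6).

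**Step 2: a decreasing functional.** Let $\|\nu\|_V<\infty$. Put
$$\nu_k=S^k\nu,\qquad a_k=\|\nu_k\|,\qquad b_k=\|\nu_k\|_{(\chi(V)-2A)_+},\qquad\Sigma_k=a_k+\dots+a_{k+N-1}.$$
The sequence $a_k$ is nonincreasing, so $\Sigma_k\le Na_k$. Apply Lemma 3.1, then (6), (5) and (4):
$$\|\nu_{k+1}\|_{w_{k+1}(V)}\le\|\nu_k\|_{w_k(V)}+s_{k+1}\Big(-\tfrac34\delta a_k-b_k+B(\Sigma_k-\Sigma_{k+1})\Big).$$
Set $E_k=\|\nu_k\|_{w_k(V)}+Bs_k\Sigma_k$. By the choice of $L$,
$$B(s_{k+1}-s_k)\Sigma_k\le BN\varphi'(L)s_{k+1}a_k\le\tfrac14\delta s_{k+1}a_k.$$
Thus $E_{k+1}+s_{k+1}(\frac\delta2a_k+b_k)\le E_k$. Summing gives
$$E_n+\sum_{k<n}s_{k+1}\Big(\frac\delta2a_k+b_k\Big)\le E_0\le \mathcal E:=\|\nu\|_V+BN\|\nu\|.\tag{7}$$

**Step 3: proof of (a).** Let $\rho_k=G^{k+1}(L)-G^k(L)=\varphi(G^{k+1}(L))$. By concavity of $G^k$,
$$\varphi(R_{k+1})\le\rho_k\le s_k\,(G(L)-L)\le s_{k+1}\varphi(G(L)).\tag{8}$$
Put $\Gamma=2\varphi(G(L))/\delta$, and note that $\Gamma\ge4$. From (7) and (8),
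$$\|\nu_n\|_{w_n(V)}+\sum_{k<n}\rho_ka_k\le\Gamma\mathcal E.\tag{9}$$
This proves the bound on the series in (a).

Next, $G^n(V)\le w_n(V)+G^n(L)$ and $G^n(L)a_n\le La_0+\sum_{k<n}\rho_ka_k$. So (9) gives
$$\|\nu_n\|_{G^n(V)}\le La_0+\Gamma\mathcal E\le C_0\|\nu\|_V .$$
This is (1) for $\psi(v)=v$.

Now let $\nu$ be arbitrary and $t>0$. Split $\nu$ with $F=\{V\le t\}$. Since $C_0\ge2$,
$$\|S^n\nu\|_{G^n(V)\wedge t}\le C_0\|\nu'\|_V+t\|\nu''\|\le C_0\|\nu\|_{V\wedge t}.$$
Taking $t=R_n$ gives the total variation bound.

Every admissible $\psi$ has the form $\psi(v)=\alpha+\beta v+\int(v\wedge t)\,\omega(dt)$ for $v>0$, with $\alpha,\beta\ge0$ and $\omega=-d\psi'\ge0$. Inequality (1) holds for each term, so it holds for $\psi$.

**Step 4: proof of (b).** Fix $\eta>0$. We may enlarge $L$, since $\mathcal E$ does not depend on it. We have $\varphi(L)\ge(1-\varphi'(L))\varphi(G(L))$, and $\chi(v)\to\varphi(L)$ as $v\to\infty$. So we can choose $L$, and then $t$, such that
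$$(1+\eta)(\chi(v)-2A)\ge\varphi(G(L))\qquad(v>t).$$
By (7) and (8), $\sum_k\rho_k|\nu_k|(V>t)\le(1+\eta)\mathcal E$.

Split $\nu_k$ with $F=\{V\le t\}$ and use (a). For every $l$ this gives
$$a_{k+l}\le2|\nu_k|(V>t)+C_0t\,a_k/R_l .$$
Fix $l$ with $\Gamma C_0t/R_l\le\eta$. By (9), for $n>l$,
$$(G^{n-l}(L)-L)\,a_n\le\sum_{k<n-l}\rho_ka_{k+l}\le(2+3\eta)\mathcal E .$$
Finally $G^{n-l}(L)-L\sim R_n$. All choices depend only on $\eta,\varphi,K,A,\gamma,N$, so (b) follows.

**Step 5: proof of (c).** Apply the series bound in (a) to $S\delta_x-\delta_x$. It shows that $S^n\delta_x$ converges in total variation, and the limit $\pi$ is invariant. Apply the total variation bound to $\mu-\pi$. By Lemma 2.1(v) and (3),
$$\|\pi\|_{1\wedge(V/R_n)}\le \frac1{R_n}+\frac K{\varphi(R_n)}\le\|\mu\|_{1\wedge(V/R_n)}+\frac K{\varphi(R_n)}.$$
This gives the stated estimate. Its right side tends to $0$ for every $\mu$, so $\pi$ is unique. ∎

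### 3.3 The two-weight theorem

**Proposition 3.4.** *Suppose (D) and (C) hold for $(V_1,\varphi_1)$ and for $(V_2,\varphi_2)$, with $V_1\le V_2$. Suppose that $sV_1\le\varphi_1(V_1)+\xi(s)V_2$ for all $s>0$, where $\xi$ is positive, increasing and $o(s)$ at $0$. Put*
$$\xi^*(u)=\sup_{s>0}(su-\xi(s)),\qquad\Theta(t)=\sup\Big\{u\in(0,1]:\int_u^1\frac{ds}{\xi^*(s)}\ge t\Big\}.$$
*Then for every $r\in(0,1)$,*
$$\|S^n\nu\|_{V_1}+n\|S^n\nu\|\le C_r\,\Theta(rn)\,\|\nu\|_{V_2}.$$

*Proof.* Index the constants by $i=1,2$, and let $\mathcal E_i(\nu)=\|\nu\|_{V_i}+B_i\sum_{j<N}\|S^j\nu\|$. Adding (D) and (4) gives
$$\mathcal E_i(S\nu)\le\mathcal E_i(\nu)-\|\nu\|_{f_i},\qquad f_i=\delta_i+(\varphi_i(V_i)-2A_i)_+ .\tag{10}$$
We have $f_1\ge\delta_1+r\varphi_1(V_1)$ outside a set on which $V_1$ is bounded. So there is $s_0>0$ with
$$rs(V_1+B_1N)\le f_1+r\xi(s)V_2\qquad(0<s\le s_0).$$
The interpolation hypothesis forces $\xi$ to grow at least linearly, so $u_*=\inf_{s\ge s_0}\xi(s)/s>0$. Choose $M\ge1$ with $\mathcal E_1\le M(1\wedge u_*)\mathcal E_2$. For $0<\|\nu\|_{V_2}<\infty$, put $u_k=\mathcal E_1(S^k\nu)/(M\mathcal E_2(\nu))$.

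By (10), $u_k$ is nonincreasing and $\|S^k\nu\|_{V_2}\le\mathcal E_2(\nu)$. Hence $u_{k+1}\le u_k-r(su_k-\xi(s))$ for $s\le s_0$. This also holds for $s>s_0$, where the bracket is nonpositive. Thus $u_{k+1}\le u_k-r\xi^*(u_k)$. Since $\xi^*$ is nondecreasing, $\int_{u_{k+1}}^{u_k}ds/\xi^*(s)\ge r$ whenever $u_k>0$. So $u_k\le\Theta(rk)$.

With $k=\lceil rn\rceil$, (10) also gives $\delta_1(n-k+1)\|S^n\nu\|\le\mathcal E_1(S^k\nu)$. This proves the claim with $r^2$ in place of $r$, which suffices. ∎

## 4. Continuous time

Hypothesis 7 of [CM] has the form (2). Their Hypothesis 8, the integrated form of the generator inequality, reads
$$\|S_h\mu\|_V+\int_0^h\|S_s\mu\|_{\varphi(V)}\,ds\le\|\mu\|_V+Kh\|\mu\|\qquad(\mu\ge0).$$
Under this condition, Lemma 3.1 applies to $S_{h-s}$ with $g=V+Kh$. It gives
$$\|S_h\mu\|_{\varphi(V)}\le\|S_s\mu\|_{\varphi(V)}+(\varphi(1+Kh)-\varphi(1))\|\mu\|\qquad(0\le s\le h).$$
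Integrating in $s$ yields (2), with $K_h=K+\varphi(1+Kh)-\varphi(1)$.

*Proof of Theorem 2.* Let $h=\tau/N$ with $N$ large. Put
$$J(v)=v+h(\varphi(v)-\varphi(1)),\qquad V_h=J(V),\qquad\varphi_h=h\,\varphi\circ J^{-1}.$$
Since $\varphi_h(u)=u-J^{-1}(u)+h\varphi(1)$, the function $\varphi_h$ is concave. It also meets our other standing assumptions.

We have $V_h-\varphi_h(V_h)=V-h\varphi(1)$. So (2) says that $S_h$ satisfies (D) with data $(V_h,\varphi_h,hK_h)$. It satisfies (C) with data $(hA,\gamma,N)$. The associated map $G$ is
$$G_h(u)=u+h\varphi(u+h\varphi(1)).$$
The constants $\delta$ and $BN$ become $h(A-K_h)$ and $B\tau$, and $\varphi_h'(J(L))\le h\varphi'(L)$. For small $h$, Theorem 1 therefore applies with $J(v_*)$ and $J(L)$ in place of $v_*$ and $L$. As $h\to0$, its constant tends to
$$C_1=L+2\varphi(L)(1+B\tau)/\delta .$$

Let $n=\lfloor t/h\rfloor$. By Theorem 1 and (2),
$$\|S_t\nu\|_{G_h^n(V)}\le(C_1+o(1))\|S_{t-nh}\nu\|_{V_h}\le(C_1+o(1))\|\nu\|_V .$$
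Uniformly for $u$ in a bounded set, $H(G_h(u))-H(u)=h(1+o(1))$. Hence $\liminf_{h\to0}G_h^n(v)\ge\Phi_t(v)$. Fatou's lemma and $\Phi_t(V)\ge H^{-1}(t)$ finish the proof. ∎

## 5. Wasserstein distance

The key estimate is a tail bound for a sum of return times that loses no factor in the time scale.

**Lemma 5.1.** *Let $\sigma_0,\sigma_1,\dots$ be nonnegative integer random variables adapted to a filtration $(\mathcal G_i)$. Suppose $\mathbb ER_{\sigma_0}\le u$ and, for $i\ge1$,*
$$\mathbb E[R_{\sigma_i}\mid\mathcal G_{i-1}]\le M,\qquad\mathbb E[\sigma_i\mid\mathcal G_{i-1}]\le a.$$
*For each $\eta>0$ there is $C=C(\varphi,M,\eta)$ such that, for all $n\ge0$ and $j\ge1$,*
$$\mathbb P\big(\sigma_0+\dots+\sigma_j>n+(a+\eta)j\big)\le C\,\frac{u+j}{R_n}.$$

*Proof.* We may assume that $n$ is large and $j<R_n$, since otherwise the bound is trivial for large $C$. Put
$$h=\frac1n\log\frac{R_n}j,\qquad\varepsilon=\frac\eta{2M}.$$
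Then $h>0$. Since $\log R_n=o(n)$, we have $h\to0$ uniformly in $j$. We claim that for large $n$,
$$e^{ht}\le1+ht+(\varepsilon h+1/j)R_t\qquad(t=0,\dots,n).\tag{11}$$

Let $t_1=\lceil1/h\rceil$, so that $1\le ht_1\le2$. For $t\le t_1$ we have $e^{ht}-1-ht\le2h^2t^2$. For any $t_0$,
$$\max_{t\le t_1}\frac{ht^2}{R_t}\le ht_0^2+2\sup_{t\ge t_0}\frac t{R_t}.$$
Since $t/R_t\to0$, the left side tends to $0$ with $h$. This proves (11) for $t\le t_1$.

On $t_1\le t\le n$, the sequence $ht-\log R_t$ is convex by Lemma 2.1(iii). It is therefore largest at an endpoint:
$$e^{ht}/R_t\le\max(e^2/R_{t_1},\,1/j).$$
For small $h$ we have $e^2/R_{t_1}\le e^2h\,t_1/R_{t_1}\le\varepsilon h$. This proves (11).

From (11), for $i\ge1$,
$$\mathbb E\big[e^{h\sigma_i}1_{\sigma_i\le n}\mid\mathcal G_{i-1}\big]\le\exp\big(h(a+\eta/2)+M/j\big).$$
Using $t\le R_t/\varphi(1)$, we also get $\mathbb E[e^{h\sigma_0}1_{\sigma_0\le n}]\le1+(C'h+1/j)u$, where $C'=\varepsilon+1/\varphi(1)$.

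By Markov's inequality, the probability that the sum exceeds $n+(a+\eta)j$ while every term is at most $n$ is bounded by
$$e^{M-hn-\eta hj/2}\big(1+(C'h+1/j)u\big)=\frac{e^M}{R_n}\,e^{-\eta hj/2}\,(j+u+C'hju).$$
This is at most $C(u+j)/R_n$, because $xe^{-\eta x/2}$ is bounded on $[0,\infty)$. The probability that some term exceeds $n$ is at most $(u+jM)/R_n$. ∎

### Proof of Theorem 3

**Step 1: a drift for the pair with the same $\varphi$.** Let $u(x,y)=V(x)+V(y)-1$. Concavity gives $\varphi(V(x))+\varphi(V(y))\ge\varphi(u)$. So off $\Delta$,
$$Qu\le u-\max(\delta_0,\varphi(u)-2K).$$
By Lemma 2.1(ii), choose $u_0\ge1$ with $\varphi(u)-u\varphi'(u)\ge4K$ for $u\ge u_0$. Then choose $\Lambda\ge2$ with $\varphi(\Lambda u_0)\le\Lambda\delta_0$.

For $u\le u_0$ we have $\varphi(\Lambda u)\le\Lambda\delta_0$. For $u\ge u_0$,
$$\varphi(\Lambda u)\le\varphi(u)+(\Lambda-1)u\varphi'(u)\le\Lambda\varphi(u)-4K(\Lambda-1)\le\Lambda(\varphi(u)-2K).$$
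Hence $U=\Lambda u$ satisfies $1\le QU\le T(U)$ off $\Delta$.

By Jensen's inequality, $Q[G^{k+1}(U)]\le G^{k+1}(T(U))=G^k(U)$ off $\Delta$. Let $\sigma_0=\inf\{k\ge0:Z_k\in\Delta\}$. Then $G^{k\wedge\sigma_0}(U(Z_{k\wedge\sigma_0}))$ is a supermartingale, and it dominates $R_{k\wedge\sigma_0}$. So $\sigma_0<\infty$ almost surely, and
$$\mathbb E_zR_{\sigma_0}\le U(z).\tag{12}$$

**Step 2: visits to $\Delta$.** Put $\theta_0=\sigma_0$ and, for $i\ge1$,
$$\theta_i=\inf\{k\ge\theta_{i-1}+N:Z_k\in\Delta\},\qquad\sigma_i=\theta_i-\theta_{i-1}-N .$$
On $\Delta$ we have $Q^NU\le M:=\Lambda(M_0+2KN)$. By (12) and the strong Markov property, Lemma 5.1 applies with this $M$ and $a=m-N$. It gives
$$\mathbb P_z\big(\theta_j>n'+(m+\eta)j\big)\le C\,(U(z)+j)/R_{n'}\qquad(n'\ge0,\ j\ge1).\tag{13}$$

The process $D_k=d(Z_k)$ is a supermartingale with values in $[0,1]$. Optional stopping and the contraction on $\Delta$ give
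$$\mathbb ED_{\theta_i}\le\mathbb ED_{\theta_{i-1}+N}\le\gamma\,\mathbb ED_{\theta_{i-1}}.$$
Also $\mathbb E[D_n;\theta_j\le n]\le\mathbb ED_{\theta_j}$. Consequently
$$Q^nd(z)\le\gamma^j+\mathbb P_z(\theta_j>n).$$

Choose $\eta>0$ with $m+\eta<c\log(1/\gamma)$. Take
$$j=\lceil\log R_n/\log(1/\gamma)\rceil,\qquad n'=n-\lceil c\log R_n\rceil .$$
For large $n$ we have $n'\ge n/2$, $n'+(m+\eta)j\le n$ and $\gamma^j\le1/R_n$. By (13),
$$Q^nd(x,y)\le C\,\frac{V(x)+V(y)+\log R_n}{R_n^{(c)}}.\tag{14}$$
Since $d\le1$, enlarging $C$ covers the remaining $n$. This proves the first bound.

**Step 3: equilibrium.** Let $\mu_k=\frac1k\sum_{i<k}P^i(x,\cdot)$. Summing the drift inequality gives $\|\mu_k\|_{\varphi(V)}\le K+V(x)$. By (14), the bound $Q^nd\le1$ and Lemma 2.1(v),
$$\sup_{k,l}\mathcal W(\mu_kP^n,\mu_lP^n)\to0\qquad(n\to\infty).$$
Also $\mathcal W(\mu_kP^n,\mu_k)\le n/k$. So $(\mu_k)$ is Cauchy for the complete metric $\mathcal W$. Its limit $\pi$ is invariant, because $Qd\le d$ makes $P$ nonexpansive for $\mathcal W$.

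Uniqueness follows because $Q^nd\to0$ pointwise and boundedly. For the second bound, integrate (14), truncated at $1$, against $\pi(dy)$. Then use Lemma 2.1(v) and (3). ∎

## 6. Proof of Theorem 4

Put $\beta=K-\varphi(1)>0$. Fix $v_0\ge R_1$ with $\varphi(v_0)>2A$, and let $v\ge v_0$.

All three examples contain the descending ladder familiar from renewal theory. Its states are $o,y_0,y_1,\dots$, with
$$V(o)=1,\qquad V(y_i)=G^i(v).$$
Its moves $y_{i+1}\to y_i$ and $y_0\to o$ are deterministic. Thus $PV\le V-\varphi(V)$ at every $y_i$.

On $\{o,y_0,y_1,\dots\}$, a nonzero $\nu$ has at least half of its total variation on the states $y_i$. So $\|\nu\|_{\varphi(V)}>A\|\nu\|$, and (C) holds for every chain on this space.

**(a)** Make $o$ absorbing. Then (D) holds. For $\nu=\delta_{y_n}-\delta_o$ we have $S^n\nu=\delta_{y_0}-\delta_o$. Hence $\|S^n\nu\|=\|\nu\|=2$, while $\|\nu\|_V=G^n(v)+1\sim R_n$. This proves the first claim. The second follows from $\|S^n\nu\|_{g(V)}\ge g(v)$ and $\|\nu\|_{\psi(V)}\le2\psi(G^n(v))$.

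**(b)** Let $l=n+\lfloor1/\lambda(R_n)\rfloor$. From $o$, jump to $y_l$ with probability $p=\beta/V(y_l)$, and otherwise stay at $o$. Then $PV(o)\le1+\beta$, so (D) holds. For $i\le l$,
$$\pi(y_i)=\frac p{1+(l+1)p}\sim\frac\beta{R_l}.$$
For large $n$ we have $R_l/R_n\le(1-\lambda(R_n))^{-1/\lambda(R_n)}\le4$.

Starting from $o$, the chain cannot reach $y_0,\dots,y_{l-n}$ by time $n$. There are at least $R_n/\varphi(R_n)$ of these states. Their total $\pi$-mass is therefore at least $(\beta/4-o(1))/\varphi(R_n)$.

**(c)** The chain will approach $o$ geometrically in the metric. For a time of order $\log R_n$ it can still jump to the ladder without violating the contraction condition.

Choose $c<c'<c''<1/\log(1/\gamma)$ and put $q=e^{-1/c''}$, so that $q<\gamma$. Add states $x_0,x_1,\dots$ with $V(x_k)=1$. Set
$$|o|=0,\qquad|x_k|=q^k,\qquad|y_i|=1,\qquad d(z,z')=\max(|z|,|z'|)\quad(z\ne z').$$
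This is a countable ultrametric space with $d\le1$. It is complete, since a Cauchy sequence is eventually constant or converges to $o$.

Let $I_n$ be the set of integers in $[c\log R_n,\,c'\log R_n]$. Let $\mathcal I$ be any set of integers $n\ge n_0$ whose windows $I_n$ are pairwise disjoint, with $n_0$ chosen below. We may take $\mathcal I$ to be a single integer, or an infinite subset of any given infinite set.

Make $o$ absorbing. If $k\in I_n$ with $n\in\mathcal I$, let $x_k$ jump to $y_{n-k}$ with probability
$$p_k=\beta/V(y_{n-k}).$$
For all other $k$ put $p_k=0$. With probability $1-p_k$, the state $x_k$ moves to $x_{k+1}$. Then $PV(x_k)\le1+\beta$, so the drift condition holds.

*Choice of $n_0$.* For large $n$ we have $I_n\subset[0,n/2]$. Uniformly in $k\in I_n$, Lemma 2.1(iii) gives $R_{n-k}=R_n^{1-o(1)}$, while $q^k\ge R_n^{-c'/c''}$. So for $n_0$ large,
$$p_k\le\tfrac12(\gamma-q)\,q^k\quad\text{for all }k,\qquad\text{and hence}\qquad\sum_kp_k\le\tfrac12.\tag{15}$$
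Also $p_k(n-k+1)\le\rho:=\beta\sup_{i\ge n_0/2}(i+1)/R_i$ for $k\in I_n$. Take $n_0$ so large that $\rho<1$ and $1+2\rho/(1-\rho)\le m$.

*Verification of (W).* Couple two copies independently when they differ, and identically when they agree. The set $\Delta_A$ consists of the pairs with neither coordinate among the $y_i$.

Off $\Delta_A$, distinct points are at distance $1$, so $Qd\le d$. A pair of distinct points in $\Delta_A$ consists of some $x_k$ and either $o$ or some $x_j$ with $j>k$. Then $d=q^k$, and by (15),
$$Qd\le q^{k+1}+(\gamma-q)q^k=\gamma d .$$
So (W) holds with $N=1$, and $\pi=\delta_o$.

For the return time, put $f(y_i)=i+1$ and $f=0$ elsewhere. Let $\bar f(z,z')=f(z)+f(z')$. Then $Q\bar f\le\bar f-(1-\rho)$ off $\Delta_A$, and $Q\bar f\le2\rho$ on $\Delta_A$. The mean return time is therefore at most $1+2\rho/(1-\rho)\le m$.

*The lower bound.* Start at $x_0$, and let $n\in\mathcal I$. By (15), the chain is at $x_k$ at time $k$ with probability at least $1/2$. If it then jumps to the ladder and $k\in I_n$, it is at $y_1$ at time $n$. These events are disjoint, and $d(y_1,o)=1$.

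For $k\in I_n$ we have $V(y_{n-k})\le(1+o(1))R_n^{(c)}$. Hence
$$\mathcal W(P^n(x_0,\cdot),\delta_o)\ge\frac12\sum_{k\in I_n}p_k\ge\Big(\frac{\beta(c'-c)}2-o(1)\Big)\frac{\log R_n}{R_n^{(c)}}.\qquad∎$$

## 7. Proof of Corollary 5

Note that $(\log H^{-1})'=\lambda\circ H^{-1}$.

**(i)** The hypothesis says that $\lambda(v)\log v$ is bounded. So $(\log H^{-1})^2$ is Lipschitz. By Lemma 2.1(iv), the numbers $H(R_n)$, $H(R_n^{(c)})$ and $n$ differ by $O(\log R_n)$.

Let $X$ be $R_n^{(c)}$ or $H^{-1}(n)$. Then $1\le X\le R_n$, and
$$(\log R_n-\log X)\log R_n\le(\log R_n)^2-(\log X)^2=O(\log R_n).$$
So $X\asymp R_n$, and $\varphi(X)\asymp\varphi(R_n)$ by Lemma 2.1(ii). Also $\log R_n/R_n=O(1/\varphi(R_n))$. The claims now follow from Theorems 1, 3 and 4.

**(ii)** Here $\lambda(v)\log v$ is unbounded. The function $\lambda$ is eventually decreasing, and in both sequences $R_n$ and $H^{-1}(n)$ the ratio of consecutive terms tends to $1$. So $\lambda(v)\log v$ is unbounded along each of them.

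Take a subsequence on which $\lambda(R_n)\log R_n\to\infty$. On it, $\log\varphi(R_n)\sim\log R_n$. By Lemma 2.1(iv),
$$\log\frac{R_n}{H^{-1}(n)}=\int_n^{H(R_n)}\lambda(H^{-1}(t))\,dt\ge\lambda(R_n)\,(H(R_n)-n)\to\infty .$$

For the last claim, apply Theorem 4(c) with $\gamma=1/2$ and $c=1$, along a sequence on which $\lambda(H^{-1}(n))\log H^{-1}(n)\to\infty$. By Lemma 2.1(iv), for large $n$,
$$H(R_n^{(1)})\le n-(\tfrac12-o(1))\log R_n\le n.$$
Thus $R_n^{(1)}\le H^{-1}(n)\le R_n$. For a single chain and infinitely many of these $n$, we get
$$\varphi(H^{-1}(n))\,\mathcal W(P^n(x_0,\cdot),\pi)\ge\varepsilon\,\lambda(H^{-1}(n))\log H^{-1}(n)\to\infty.\qquad∎$$

## References

- **[AFV]** C. Andrieu, G. Fort, M. Vihola, Quantitative convergence rates for subgeometric Markov chains, *J. Appl. Probab.* 52 (2015).
- **[B]** O. Butkovsky, Subgeometric rates of convergence of Markov processes in the Wasserstein metric, *Ann. Appl. Probab.* 24 (2014), 526–552.
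- **[CM]** J. A. Cañizo, S. Mischler, Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups, *J. Funct. Anal.* 284 (2023), 109830. Numbering follows arXiv:2110.09650 (October 2021).
- **[DFG]** R. Douc, G. Fort, A. Guillin, Subgeometric rates of convergence of $f$-ergodic strong Markov processes, *Stochastic Process. Appl.* 119 (2009).
- **[DFM]** A. Durmus, G. Fort, É. Moulines, Subgeometric rates of convergence in Wasserstein distance for Markov chains, *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016), 1799–1822.
- **[DFMS]** R. Douc, G. Fort, É. Moulines, P. Soulier, Practical drift conditions for subgeometric rates of convergence, *Ann. Appl. Probab.* 14 (2004), 1353–1377.
- **[DMS]** R. Douc, É. Moulines, P. Soulier, Computable convergence rates for sub-geometric ergodic Markov chains, *Bernoulli* 13 (2007), 831–848.
- **[FN]** D. Kh. Fuk, S. V. Nagaev, Probability inequalities for sums of independent random variables, *Theory Probab. Appl.* 16 (1971).
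- **[H]** M. Hairer, *Convergence of Markov Processes*, lecture notes.
- **[HM]** M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in *Seminar on Stochastic Analysis, Random Fields and Applications VI*, Birkhäuser, 2011.
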